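\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\oA}{\overline{\mathbb{A}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Infinitely Many Semifield Planes without Translation Hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semifield plane of even order which is three-dimensional over its centre contains a translation hyperoval only if it is Desarguesian. Cherowitzo's conjecture on translation hyperovals therefore fails for every order $2^n$ with $n\geq 6$ divisible by three. The smallest case, of order $64$, was settled by Allen and Sheekey using a computer. Our proof covers all larger orders and needs no computer.
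\end{abstract}

\section{Introduction}

A hyperoval in a projective plane of even order $N$ is a set of $N+2$ points with no three collinear. In a translation plane, the natural hyperovals to look for are those admitting a large group of translations. Payne \cite{Payne} classified these {\it translation hyperovals} in Desarguesian planes. Examples have been found in Andr\'e planes \cite{Denniston,BHJ}, in Hall planes \cite{OPP}, and in the planes of Knuth's binary semifields \cite{DTZ}. After finding them in all translation planes of order $16$, Cherowitzo \cite{Cherowitzo} proposed the following.

\begin{conjecture}\label{con}
Every translation plane of even order contains a translation hyperoval.
\end{conjecture}

Allen and Sheekey \cite{AS} disproved this by showing, with the help of a computer, that the twisted field plane of order $64$ has no translation hyperoval. To our knowledge this has remained the only known counterexample, leaving open whether the conjecture might hold for all large orders.

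We show that it does not: {\it for every even $q\geq 8$, no twisted field plane of order $q^3$ with centre $\Fq$ contains a translation hyperoval}. The plane of \cite{AS} is the member of this family with $q=4$. By a theorem of Menichetti, the existence question is then settled for all semifield planes of even order that are three-dimensional over their centre (Theorem \ref{thm:main}).

Following Payne and Allen--Sheekey, we express the problem as an identity for the determinant of a Dickson matrix and compare coefficients. We also use the division into shears and non-shears type from \cite{AS}. The new step is to cut the Dickson matrix into $3\times 3$ blocks and to isolate coefficients which are unaffected by reduction modulo $y^{q^3}+y$. These give equations whose form does not depend on $q$.

\section{Definitions and Background}

Throughout, $q=2^d$, $n=3d$ and $\FF=\FF_{q^3}$. We write $\Tr$ for the trace from $\FF$ to $\FF_2$, and $\tr$ for the trace of a matrix.

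\subsection{Twisted Fields}

Let $j\in\FF$ have norm $j^{1+q+q^2}\notin\{0,1\}$. Then
\begin{equation}\label{eq:tf}
R_y(x)=x\circ y=xy+jx^qy^{q^2}
\end{equation}
is an $\Fq$-bilinear product without zero divisors, a {\it generalised twisted field} of Albert \cite{Albert}. The subspaces
\[
S_\infty=\{(0,z):z\in\FF\},\qquad S_y=\{(x,R_y(x)):x\in\FF\}\quad(y\in\FF)
\]
form a spread of $\FF\times\FF$. Their cosets are the affine lines of a non-Desarguesian semifield plane $\pi_j$, whose points at infinity are the spread elements. The point $S_\infty$ is the {\it shears point}.

\begin{proposition}[Menichetti \cite{Menichetti}]\label{prop:men}
A semifield of dimension three over a central subfield $\Fq$ is either a field or isotopic to a generalised twisted field.
\end{proposition}

The twisted fields in question are those in \eqref{eq:tf} and those with product $xy+jx^{q^2}y^q$. The substitution $x'=x^{q^2}$, $y'=y^q$ shows that the latter are isotopic to the former. Isotopic semifields define isomorphic planes.

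\subsection{Translation Hyperovals and Scattered Subspaces}

A hyperoval $\mathcal H$ is a {\it translation hyperoval} if, for some line $\ell$, a group of elations with axis $\ell$ stabilises $\mathcal H$ and is transitive on $\mathcal H\setminus\ell$. In a non-Desarguesian translation plane, $\ell$ is the line at infinity. An $\FF_2$-subspace of $\FF\times\FF$ is {\it scattered} if it meets each spread element in dimension at most one.

\begin{proposition}[see \cite{Lavrauw} and {\cite[Section 3.4]{AS}}]\label{prop:scat}
The plane $\pi_j$ contains a translation hyperoval if and only if there is a scattered subspace $U$ of $\FF_2$-dimension $n$.
\end{proposition}

Such a subspace $U$ meets exactly two spread elements trivially, and these are the points at infinity of the hyperoval. We say that $U$ has {\it shears type} if $S_\infty$ is one of them, and {\it non-shears type} otherwise. The maps $(x,z)\mapsto(x,z+x\circ c)$ preserve the spread, so we always assume that $U\cap S_0=0$. Since the spread elements are $\Fq$-subspaces, we have
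\begin{equation}\label{eq:theta}
U\cap\theta U=0\qquad\text{for all }\theta\in\Fq\setminus\FF_2.
\end{equation}

\section{Dickson Matrices and their Blocks}

From here until Section \ref{sec:end} we assume that $d\geq3$ and that $U$ is a scattered subspace of dimension $n$.

\subsection{The Determinant}

The {\it Dickson matrix} of an additive map $f(x)=\sum_{i\in\ZZ_n}f_ix^{2^i}$ is $D_f=(f_{l-i}^{2^i})_{i,l\in\ZZ_n}$. It represents the $\FF_2$-linear map $f$ after extension of scalars to $\FF$. In particular $\det D_f$ is $1$ if $f$ is invertible and $0$ otherwise.

If $U$ has shears type, then it is the graph of an additive map $f$, and $R_y+f$ is invertible only for $y=0$. Hence, as in \cite{AS},
\begin{equation}\label{eq:detS}
\det(D_{R_y}+D_f)=1+y^{2^n-1}\qquad(y\in\FF).
\end{equation}

If $U$ has non-shears type, then it meets $S_0$ and some $S_a$ trivially, with $a\in\FF^\times$, and
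\[
U=\{(x,f(x)+\epsilon u):\Tr(vx)=0,\ \epsilon\in\FF_2\}
\]
for some additive $f$ and some $u,v\in\FF^\times$. The endomorphism $(x,\epsilon)\mapsto(R_y(x)+f(x)+\epsilon u,\Tr(vx))$ of $\FF\oplus\FF_2$ is invertible only for $y\in\{0,a\}$. Writing $\mathbf u$ for the column $(u^{2^i})$ and $\mathbf v$ for the row $(v^{2^i})$, we get
\begin{equation}\label{eq:detN}
\det\begin{pmatrix}D_{R_y}+D_f&\mathbf u\\ \mathbf v&0\end{pmatrix}=y^{2^n-1}+(y+a)^{2^n-1}\qquad(y\in\FF).
\end{equation}

In either case, let $\Delta(Y)$ be the polynomial obtained from the left-hand side by replacing each entry $y^{2^i}$ of $D_{R_y}$ with an indeterminate $Y_i$, $i\in\ZZ_n$.

\subsection{Blocks}

For $k\in\ZZ_d$, {\it block} $k$ is the set $\{k,k+d,k+2d\}\subset\ZZ_n$. When working inside one block we label its elements, in this order, by $h\in\ZZ_3$. Let $F_{kl}$ be the submatrix of $D_f$ with rows in block $k$ and columns in block $l$, and let $u_k,v_k$ be the parts of $\mathbf u,\mathbf v$ in block $k$. Adding $1$ to every index and squaring every entry fixes $D_f$, $\mathbf u$ and $\mathbf v$, and takes the objects attached to block $k$ to those attached to block $k+1$. We call this operation {\it conjugation}.

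A vector or matrix indexed by blocks is {\it rational} if adding $d$ to all indices raises each entry to the power $q$. The $F_{kl}$, $u_k$ and $v_k$ are rational. The rational vectors form a three-dimensional $\Fq$-space spanning $\FF^3$, and rational matrices are the $\Fq$-linear maps between such spaces. A nonzero rational vector has no zero coordinate.

The matrix $D_{R_y}$ is block diagonal. With $E_{hh'}$ denoting matrix units, its $k$th block becomes
\[
R=\sum_hY_h(E_{hh}+j_hE_{h+1,h+2}),\qquad j_h=j^{2^kq^{h+1}}.
\]
Put $J=J_k=j_0j_1j_2\notin\{0,1\}$ and $\mu_h=j_{h+1}j_{h+2}$, so that $\mu_0\mu_1\mu_2=J^2$. Then
\begin{gather*}
\det R=(1+J)Y_0Y_1Y_2,\qquad \adj R=(1+J)\sum_hY_{h+1}Y_{h+2}A_h+\sum_hj_hY_h^2E_{h+1,h+2},\\
\text{where}\quad A_h=(1+J)^{-1}(E_{hh}+\mu_hE_{h+2,h+1}).
\end{gather*}
Let $\cA_k$ be the span of $A_0,A_1,A_2$. The following facts are immediate.
\begin{itemize}
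\item The matrix $A_h$ has rank two, with kernel the coordinate axis $h+2$ and left kernel the coordinate axis $h+1$. No element of $\cA_k$ has rank one.
\item The determinant of $\sum w_hA_h$ is a nonzero multiple of $w_0w_1w_2$, so nonzero rational elements of $\cA_k$ are invertible.
\item Consequently $\cA_k$ is {\it transitive}: given a nonzero rational column $p$, each rational column equals $Ap$ for a unique rational $A\in\cA_k$. The same holds for rows, and for the space of matrices $R$ in place of $\cA_k$.
\end{itemize}

\subsection{Comparing Coefficients}

For $I\subseteq\ZZ_n$ put $Y^I=\prod_{i\in I}Y_i$. The elements outside $I$ are called {\it holes}, and a block without holes is {\it full}. The next lemma is proved by the standard method of cyclic binary carries (see for example \cite{HX}).

\begin{lemma}\label{lem:carry}
Suppose that $I\neq\ZZ_n$ meets every block, and that one of the following holds:
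\begin{enumerate}
\item[(i)] some block is full;
\item[(ii)] every block has exactly one hole;
\item[(iii)] one block has two holes, all others have one, and $\Delta$ has no monomial of degree $n-1$.
\end{enumerate}
Then the coefficient of $Y^I$ in $\Delta$ is $0$ for shears type, and $\prod_{i\notin I}a^{2^i}$ for non-shears type.
\end{lemma}

\begin{proof}
The stated values are the coefficients of $\prod_{i\in I}y^{2^i}$ on the right of \eqref{eq:detS} and \eqref{eq:detN}. So it suffices to show that no other monomial $\prod Y_i^{e_i}$ of $\Delta$ reduces to this power of $y$. By Laplace expansion, $\Delta$ is a linear combination of products of minors of the matrices $R$. Hence, within each block, a monomial of $\Delta$ is either squarefree or a single square $Y_i^2$.

Let $\iota$ be the indicator function of $I$, and suppose that $\sum(e_i-\iota_i)2^i\equiv0\pmod{2^n-1}$. The integers
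\[
c_i=(2^n-1)^{-1}\sum_{t=1}^n(e_{i+t}-\iota_{i+t})2^{t-1}
\]
satisfy $e_i+c_{i-1}=\iota_i+2c_i$. They lie in $\{0,1\}$ because $\emptyset\ne I\ne\ZZ_n$. Let $C_k$ be the sum of the $c_i$ over block $k$, and let $I_k$ be the part of $I$ in that block.

Call $i$ a {\it start} if $c_{i-1}=0$ and $c_i=1$. If block $k$ has no start, then $C_k\le C_{k-1}$. If it has a start $i$, then $e_i=2$ and $\iota_i=0$, and the other two exponents in the block vanish. This forces $C_k=1$ and $C_{k-1}=|I_k|\geq1$. Thus $C_k\leq C_{k-1}$ for all $k$, so $C_k$ is a constant $C$, and the monomial has degree $|I_k|+C\le3$ in block $k$.

If $C=0$, the monomial is $Y^I$. Suppose that $C>0$. Then (i) cannot hold, and in cases (ii) and (iii) we have $C=1$. In case (iii) the monomial has degree $n-1$, which is excluded. In case (ii) there is a start, since the $c_i$ are not constant, and its block has $|I_k|=C=1$, a contradiction.
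\end{proof}

To compute these coefficients, multiply the rows of block $l$ by $R^{-1}=\adj R/\det R$ and expand in $R^{-1}$. Up to a factor $1+J_l$, we obtain two rules.
\begin{itemize}
\item Extracting the coefficient of $Y_0Y_1Y_2$ in block $l$ amounts to deleting the rows and columns of that block.
\item Extracting the coefficient of $Y_{h+1}Y_{h+2}$ amounts to replacing the rows $(R+F_{ll}\mid *)$ of block $l$ by $(1+tA_hF_{ll}\mid tA_h*)$ and taking the coefficient of $t$.
\end{itemize}
By linearity we may use any $A\in\cA_l$ in place of $A_h$, and we call this {\it testing block $l$ with $A$}. Note that $\prod_l(1+J_l)=1$.

Let $K\subseteq\ZZ_d$, and choose $A^{(k)}\in\cA_k$ for each $k\in K$. To a cycle, respectively a path, on distinct elements $k_1,\dots,k_r$ of $K$, where $r\geq 1$, we assign the weight
\[
\tr\big(A^{(k_1)}F_{k_1k_2}\cdots A^{(k_r)}F_{k_rk_1}\big),\qquad\text{respectively}\qquad v_{k_1}A^{(k_1)}F_{k_1k_2}\cdots F_{k_{r-1}k_r}A^{(k_r)}u_{k_r}.
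\]
Let $Z(K)$ be the sum, over all permutations of $K$, of the product of the weights of their cycles, with $Z(\emptyset)=1$.

\begin{lemma}\label{lem:cycles}
Let $K\neq\emptyset$.
\begin{enumerate}
\item[(a)] For shears type, $Z(K)=0$, and the weights of the cycles with vertex set $K$ sum to zero.
\item[(b)] For non-shears type, let $a_k$ be the linear form on $\cA_k$ with $a_k(A_h)=a^{2^kq^h}$. Then
\[
\sum_{p}\operatorname{weight}(p)\,Z(K\setminus p)=\prod_{k\in K}a_k(A^{(k)}),
\]
where $p$ runs over the paths in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test the blocks in $K$ and take all others to be full. For shears type the resulting coefficient is $Z(K)$, which vanishes by Lemma \ref{lem:carry}. The second claim in (a) follows by induction on $|K|$. The determinant in \eqref{eq:detN} is the coefficient of $\xi$ in $\det(D_{R_y}+D_f+\xi\mathbf{uv})$. Replacing one factor $F_{kl}$ by $u_kv_l$ opens a cycle into a path, and this gives (b).
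\end{proof}

\section{Translation Hyperovals in the Twisted Field Planes of order $q^3$}

\subsection{Shears Type}

Suppose that $U$ has shears type. We will find a set $K$ supporting exactly one cycle of nonzero weight, contrary to Lemma \ref{lem:cycles}(a).

We will use the following observation twice. If $F$ and $F'$ are rational of rank at least two, then $FAF'\neq0$ for every invertible $A$, and so
\begin{equation}\label{eq:dim3}
\dim F\cA_kF'=3.
\end{equation}
We may also rescale rows, columns and variables over $\overline{\FF}$ so that, in each block, $j_0=j_1=j_2=\lambda$ with $\lambda^3=J$. This preserves ranks and the positions of zero entries, and $\cA_k$ becomes the span of the matrices $E_{hh}+\lambda^2E_{h+2,h+1}$. Let $\Pi=\sum_hE_{h,h+1}$.

\begin{lemma}\label{lem:trace}
Let $r\geq2$, and let $F_1,\dots,F_r$ be nonzero rational matrices such that $\tr(A^{(1)}F_1\cdots A^{(r)}F_r)=0$ for all $A^{(i)}\in\cA_{k_i}$. Then $r=2$, and $F_1,F_2$ have rank at least two.
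\end{lemma}

\begin{proof}
Suppose that some $F_i$ has rank one, say $F_r=pp'$ with $p$ a rational column and $p'$ a rational row. The trace is then $p'A^{(1)}F_1\cdots A^{(r)}p$. By transitivity we can choose $A^{(r)},\dots,A^{(1)}$ in turn to make it nonzero. So every $F_i$ has rank at least two. If $r>3$, transitivity also lets us replace $F_3$ by a nonzero rational product $F_3A^{(4)}F_4\cdots A^{(r)}F_r$. It remains to exclude $r=3$.

For a nonzero rational $F$ and two of our spaces $\cA,\cA'$, put
\[
\cK(F)=\{Z:\tr(AFA'Z)=0\text{ for all }A\in\cA,\ A'\in\cA'\}.
\]
{\it Claim: if $\dim\cK(F)\geq3$, then $\dim\cK(F)=3$, the matrix $F$ is singular, and the elements of $\cK(F)$ have no common nonzero kernel vector.}

The claim suffices. Indeed $\cK(F_1)$ contains $F_2\cA_{k_3}F_3$, which has dimension three, and similarly for the cyclic shifts. So all three $F_i$ are singular, and $\cK(F_1)=F_2\cA_{k_3}F_3$ annihilates $\ker F_3\neq0$, a contradiction.

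To prove the claim, rescale as above, and let $\mu,\mu'$ be the values of $\lambda^2$ for $\cA,\cA'$. Thus $\mu^3\neq1\neq\mu'^3$. For a row $w$, let $W(w)$ be the matrix of the map $z\mapsto(w_hz_h+\mu'w_{h+2}z_{h+1})_h$. Its determinant is $(1+\mu'^3)w_0w_1w_2$. Let $W_h$ be the value of $W$ at row $h$ of $F$, and let $Z_h$ be column $h$ of $Z$. Then $\cK(F)$ is defined by
\begin{equation}\label{eq:K}
W_hZ_h=\mu W_{h+1}Z_{h+2}\qquad(h\in\ZZ_3).
\end{equation}

Suppose first that $F$ has no zero entry. Put $X_1=W_0^{-1}W_1$ and $X_2=W_0^{-1}W_2$. By \eqref{eq:K}, $Z$ is determined by $Z_0$, and $X_2^{-1}X_1X_2X_1^{-1}Z_0=\mu^3Z_0$. If $\dim\cK(F)\geq3$, then $X_1X_2=\kappa X_2X_1$, where $\kappa=\mu^3\ne1$. Taking determinants gives $\kappa^3=1$. The cubic form $\det(c_0+c_1X_1+c_2X_2)$ is invariant under $c_1\mapsto\kappa c_1$ and under $c_2\mapsto\kappa c_2$, so it equals $c_0^3+c_1^3\det X_1+c_2^3\det X_2$. This cubic is nonsingular. However, the formula for $\det W(w)$ shows that it is a product of linear forms. Hence $\dim\cK(F)\le2$ in this case.

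Otherwise, by rationality, a whole cyclic diagonal of $F$ is zero. Since $\Pi$ normalises $\cA'$, we may multiply $F$ on the right by a power of $\Pi$ and assume that its $(h,h)$, $(h,h+1)$ and $(h,h+2)$ entries are $p_h\neq0$, $s_h$ and $0$. The $s_h$ are all zero or all nonzero. Write $x_h,y_h,z_h$ for the $(h,h)$, $(h+1,h)$ and $(h+2,h)$ entries of $Z$. Then \eqref{eq:K} reads
\begin{gather*}
p_hx_h=\mu\mu's_{h+1}z_{h+2},\qquad s_hy_h=\mu'p_hz_h+\mu p_{h+1}z_{h+2},\\
\mu's_hx_h+\mu s_{h+1}x_{h+2}=\mu\mu'p_{h+1}y_{h+2}.
\end{gather*}
If the $s_h$ vanish, then $x=y=0$ and $\dim\cK(F)\leq1$. If not, then $Z$ is determined by $z$, so $\dim\cK(F)\ge3$ means that the dimension is three and $z$ is arbitrary. Taking $z=(1,0,0)$ gives
\[
x=(0,\ \mu\mu's_2/p_1,\ 0),\qquad y=(\mu'p_0/s_0,\ \mu p_2/s_1,\ 0).
\]
The third equation with $h=1$ now says that $p_0p_1p_2=s_0s_1s_2$, so $F$ is singular. The last row of this $Z$ is $(1,\mu p_2/s_1,0)$. By cyclic symmetry, a common kernel vector $\xi$ satisfies $\xi_h=\mu(p_{h+2}/s_{h+1})\xi_{h+1}$ for all $h$. Hence $\xi=\mu^3\xi$, and $\xi=0$.
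\end{proof}

Call two distinct blocks $k,l$ {\it linked} if $F_{kl}$ and $F_{lk}$ are both nonzero.

\begin{lemma}\label{lem:linked}
No block is linked to two others.
\end{lemma}

\begin{proof}
Suppose that $k$ is linked to $l$ and $m$. Put $G=F_{kk}$ and $\cM_l=F_{kl}\cA_lF_{lk}$, and define $\cM_m$ likewise. By Lemmas \ref{lem:cycles}(a) and \ref{lem:trace} and by \eqref{eq:dim3}, both spaces have dimension three.

For a $3\times3$ matrix $N$, write $\alpha_h=N_{hh}$, $\beta_h=N_{h+1,h+2}$ and $\gamma_h=N_{h+2,h+1}$. In $\det(R+N)$, the coefficient of $Y_{h+1}Y_{h+2}$ is $\alpha_h+\mu_h\beta_h$, and that of $Y_h$ is
\[
\alpha_{h+1}\alpha_{h+2}+\beta_h\gamma_h+j_h(\alpha_h\gamma_h+\beta_{h+1}\beta_{h+2}).
\]
On the space $L=\{N:\alpha_h=\mu_h\beta_h\text{ for all }h\}$, the latter equals $(1+J)Q_h(N)$, where
\[
Q_h(N)=\beta_h\gamma_h+j_h\beta_{h+1}\beta_{h+2}.
\]
Let $B_h$ be the polar form of $Q_h$. For $N\in L$, put $N^\perp=\{N'\in L:B_h(N,N')=0\text{ for all }h\}$. If all $\beta_h(N)$ are nonzero, then $N'\mapsto\beta(N')$ is an isomorphism from $N^\perp$ to a three-dimensional space.

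Test blocks $l$ and $m$, using parameters $t$ and $t'$, and take all blocks other than $k,l,m$ to be full. Work modulo $t^2$ and $t'^2$. The principal minor on blocks $l,m$ is $1$ by Lemma \ref{lem:cycles}(a). Taking the Schur complement therefore leaves $\det(R+N)$, where
\[
N=G+tM+t'M'+tt'M''
\]
and $M\in\cM_l$, $M'\in\cM_m$ are arbitrary. Lemma \ref{lem:carry} shows that $G,M,M',M''\in L$, that $Q_h(G)=0$, and that $\cM_l,\cM_m\subseteq G^\perp$. If $G=0$, then all diagonal blocks of $D_f$ vanish, so $\Delta$ has no monomial of degree $n-1$. In that case Lemma \ref{lem:carry} also gives $B_h(M,M')=0$, even when $d=3$.

The map $\beta$ does not vanish on $\cM_l$. Otherwise $\cM_l$ would be the space $\{\alpha=\beta=0\}$, which contains both invertible matrices and matrices of rank one. Then $F_{kl}$ and $F_{lk}$ would be invertible, and $\cA_l$ would contain a matrix of rank one. The same applies to $\cM_m$. We distinguish three cases.

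{\it Case 1: $G=0$.} Choose a rational $M\in\cM_l$ with $\beta(M)\neq0$. Then $\cM_m=M^\perp$, which contains $M$ because the $B_h$ are alternating. Exchanging $l$ and $m$ gives $\cM_l=M^\perp$ as well, so $B_0$ vanishes on $M^\perp\times M^\perp$. But its value on the elements with $\beta=(0,1,0)$ and $\beta=(0,0,1)$ is $j_0\neq0$.

{\it Case 2: $G\neq0$ and $\beta(G)=0$.} Here $B_h(G,N)=\gamma_h(G)\beta_h(N)$ with $\gamma_h(G)\ne0$. So $\beta$ vanishes on $\cM_l\subseteq G^\perp$, which we have excluded.

{\it Case 3: $\beta(G)\neq0$.} Now $\cM_l=G^\perp$. Since $\prod\alpha_h(G)/\prod\beta_h(G)=J^2$, we can rescale so that $\alpha_h(G)=\lambda^2$ and $\beta_h(G)=1$, where $\lambda^3=J$. Then $j_h=\lambda$ and $\gamma_h(G)=\lambda$, and $G^\perp$ is defined by $\alpha_h=\lambda^2\beta_h$ and $\gamma_h=\lambda(\beta_0+\beta_1+\beta_2)$. Put $C=1+\lambda\Pi$, an invertible matrix. The element of $G^\perp$ with $\beta=(1,0,0)$ satisfies
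\[
C\begin{pmatrix}\lambda^2&0&\lambda\\ \lambda&0&1\\0&\lambda&0\end{pmatrix}C=(1+J)(E_{12}+\lambda E_{21}).
\]
By cyclic symmetry, $CG^\perp C$ is the span $\cT$ of the matrices $E_{h+1,h+2}+\lambda E_{h+2,h+1}$. Thus $P\cA_lS=\cT$, where $P=CF_{kl}$ and $S=F_{lk}C$.

On each of $\cA_l$ and $\cT$, the determinant is a nonzero multiple of the product of the three coordinates in the given basis. So $P$ and $S$ are invertible, and $A\mapsto PAS$ takes basis elements to multiples of basis elements. In both spaces the kernels of the basis elements are the three coordinate axes, and so are the left kernels. Hence $P$ and $S$ are monomial matrices.

By conjugation, Case 3 holds in block $l$ too. Rescale that block in the same way, with corresponding $\lambda'$ and $C'$. The same argument shows that $P'=C'F_{lk}$ and $S'=F_{kl}C'$ are monomial, and we have
\[
PC'=CS',\qquad C'S=P'C.
\]
Let $p_h$ be the nonzero entry in column $h$ of $P$, and $s_h$ the one in row $h$ of $S$. Comparing columns in the first equation and rows in the second gives
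\[
\lambda'p_{h+2}/p_h\in\{\lambda,\lambda^{-1}\},\qquad \lambda's_{h+1}/s_h\in\{\lambda,\lambda^{-1}\}.
\]
The two nonzero entries of $P(E_{hh}+\lambda'^2E_{h+2,h+1})S$ therefore have ratio $1$ or $\lambda^{\pm2}$. As this matrix lies in $\cT$, the ratio is also $\lambda^{\pm1}$. Hence $\lambda^3=1$, contradicting $J\neq1$.
\end{proof}

\begin{theorem}\label{thm:shears}
For even $q\geq8$, the plane $\pi_j$ has no translation hyperoval of shears type.
\end{theorem}

\begin{proof}
Form the digraph on $\ZZ_d$ with an arc $k\to l$ whenever $k\neq l$ and $F_{kl}\neq0$. It is invariant under translation. If every arc has $2(l-k)=0$, then $f$ is linear over $\Fq$ (for $d$ odd) or over $\FF_{2^{d/2}}$ (for $d$ even), contradicting \eqref{eq:theta}. So there is a directed cycle of length at least three.

Choose a shortest such cycle, with vertex set $K$. Any other arc inside $K$ is the reverse of an arc of the cycle, as otherwise it would give a shorter cycle of length at least three. By Lemma \ref{lem:linked}, not all of the reversed arcs are present. Our cycle is thus the only directed cycle with vertex set $K$. Its weight vanishes identically by Lemma \ref{lem:cycles}(a), which contradicts Lemma \ref{lem:trace}.
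\end{proof}

\subsection{Non-shears Type}

Suppose that $U$ has non-shears type. We first turn Lemma \ref{lem:cycles}(b) into equations in a division algebra.

Let $\bA_k$ be the $\Fq$-space of linear forms on the rational elements of $\cA_k$. By transitivity, we may identify $\bA_k$ with the rational columns, by $b\mapsto(A\mapsto v_kAb)$, and also with the rational rows, by $c\mapsto(A\mapsto cAu_k)$. Define the product of a row $c$ and a column $b$ to be the form $A\mapsto cAb$. This makes $\bA_k$ a three-dimensional division algebra over $\Fq$, not assumed associative. Its identity $1$ corresponds to both $u_k$ and $v_k$. By Lemma \ref{lem:cycles}(b) with $K=\{k\}$, we have $1=a_k$. Put $\oA_k=\bA_k/\Fq1$, and denote images in this quotient by bars.

\begin{lemma}\label{lem:alg}
The algebra $\bA_k$ is not commutative. If $b\notin\Fq1$, then $1,b,b^2$ are linearly independent.
\end{lemma}

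\begin{proof}
The row identified with the column $b$ is $b^TP$, for a fixed invertible $P$. Commutativity would make every $PA_h$ symmetric. Comparing its left and right kernels gives $P=\sum p_hE_{h+2,h+1}$, and symmetry then gives $p_{h+2}=\mu_hp_{h+1}$. This implies $J^2=1$, which is false.

If $b^2\in\langle1,b\rangle$, then left multiplication by $b$ acts on $\bA_k/\langle1,b\rangle$ as a scalar $\kappa\in\Fq$, and $b+\kappa$ is a zero divisor.
\end{proof}

Adding to $D_f$ the product of $\mathbf u$ and a row vector does not change $\Delta$. By transitivity we can do this, preserving rationality, so that $\tr(AF_{kk})=0$ for all $k$ and all $A\in\cA_k$. For $k\neq l$, write $F_{kl}$ as a sum of rational columns times rational rows, and so regard it as a tensor $r_{kl}\in\bA_k\otimes\bA_l$. Its image $\bar r_{kl}\in\oA_k\otimes\oA_l$ represents the map $\ker v_l\to\FF^3/\langle u_k\rangle$ induced by $F_{kl}$, and is unaffected by this normalisation.

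We identify tensor products that differ only in the order of their factors, and we fill missing factors with $1$. Lemma \ref{lem:cycles}(b) for $K=\{k,l\}$ says that
\begin{equation}\label{eq:two}
r_{kl}+r_{lk}=1.
\end{equation}
If $r_{kl}=\sum b_i\otimes c_i$, it follows that the cycle $(k\,l)$ has weight
\[
\Psi(r_{kl})=\sum_{i,i'}b_{i'}b_i\otimes c_ic_{i'}+r_{kl}.
\]
The two paths on $\{k,l,m\}$ with middle vertex $l$ have total weight
\[
r_{kl}r_{lm}+r_{ml}r_{lk}=[r_{kl},r_{lm}]+r_{kl}+r_{lm}+1,
\]
where the commutator is taken in the common factor $\bA_l$. So Lemma \ref{lem:cycles}(b) for $K=\{k,l,m\}$ becomes
\begin{equation}\label{eq:three}
[r_{kl},r_{lm}]+[r_{lm},r_{mk}]+[r_{mk},r_{kl}]+\Psi(r_{kl})+\Psi(r_{lm})+\Psi(r_{mk})=0.
\end{equation}
The first three terms have the form familiar from the classical Yang--Baxter equation.

We need two further constraints. For a linear form $\eta$ on $\oA_l$, and with $r_{kl}=\sum b_i\otimes c_i$, define
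\[
\sigma_l(\eta)=\sum_i\eta(c_i)\bar b_i\in\oA_k,\qquad M_l(\eta)=\sum_{i,i'}\eta(c_ic_{i'})\,\bar b_i\otimes\bar b_{i'}\in\oA_k\otimes\oA_k.
\]

\begin{lemma}\label{lem:line}
For each $k$ there is a one-dimensional subspace $\cN_k$ of $\oA_k\otimes\oA_k$, containing no tensor of rank one, such that $\sum_{l\ne k}\sigma_l(\eta_l)=0$ implies $\sum_{l\ne k}M_l(\eta_l)\in\cN_k$.
\end{lemma}

\begin{proof}
The quadratic form $X\mapsto v_k\adj(X)u_k$ depends only on the image $\bar X\in\oA_k\otimes\oA_k$, and is a nonzero multiple of the $2\times2$ determinant of $\bar X$. Let $\langle\,,\rangle$ be its polar form, which is nondegenerate. The nonzero rational matrices $R$ are invertible, so their images $\bar R$ span a three-dimensional space. Let $\cN_k$ be its orthogonal complement. If $\bar X$ has rank one, then $\langle\bar R,\bar X\rangle=p'Rp$ for a fixed nonzero rational row $p'$ and column $p$. This is not identically zero, by transitivity, so $\bar X\notin\cN_k$.

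A form $\eta$ on $\oA_l$ is a rational element of $\cA_l$ with $v_l\eta u_l=a_l(\eta)=0$. Test block $l$ with $\eta$, and take the blocks other than $k,l$ to be full; there is at least one such block. After taking the Schur complement, we are left with the coefficient of $t$ in
\[
\det\begin{pmatrix}R+F_{kk}+tF_{kl}\eta F_{lk}&u_k+tF_{kl}\eta u_l\\ v_k+tv_l\eta F_{lk}&0\end{pmatrix}.
\]
By Lemma \ref{lem:carry}(i), its part of degree one in $Y$ vanishes. By \eqref{eq:two}, the matrix $F_{kl}\eta F_{lk}$ has image $M_l(\eta)$. Also, the column $F_{kl}\eta u_l$ and the row $v_l\eta F_{lk}$ are the same element $b$ of $\bA_k$, and $\bar b=\sigma_l(\eta)$. The part of degree one is therefore
\[
\langle\bar R,M_l(\eta)\rangle+\Lambda(b),
\]
where $\Lambda$ is linear and depends only on $k$. For $b=1$ the contributions of the row and the column cancel, so $\Lambda(b)$ depends only on $\bar b$. Summing over $l$ proves the lemma.
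\end{proof}

\begin{lemma}\label{lem:rank}
For $\theta\in\Fq\setminus\FF_2$, the $2d\times2d$ matrix $T_\theta$ with blocks $(\theta^{2^k}+\theta^{2^l})\bar r_{kl}$, and zero diagonal blocks, has even rank at least $d+2$.
\end{lemma}

\begin{proof}
The matrix is alternating by \eqref{eq:two}, so its rank is even. Let $V\subset\FF$ be the kernel of $x\mapsto\Tr_{\FF/\Fq}(vx)$, which has $\FF_2$-dimension $2d$. Then $T_\theta$ represents the map $V\to\FF/\Fq u$ induced by $x\mapsto f(\theta x)+\theta f(x)$. If the rank is less than $d+2$, the kernel has dimension greater than $d-2$. Since $\langle u,\theta u\rangle_{\FF_2}$ has codimension $d-2$ in $\Fq u$, some nonzero $x\in V$ then satisfies
\[
f(\theta x)+\theta f(x)=(\epsilon+\theta\epsilon')u\qquad\text{with }\epsilon,\epsilon'\in\FF_2.
\]
Now $(x,f(x)+\epsilon'u)$ and its multiple by $\theta$ both lie in $U$, contradicting \eqref{eq:theta}.
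\end{proof}

\begin{lemma}\label{lem:inv}
Every $\bar r_{kl}$ with $k\neq l$ has rank two.
\end{lemma}

\begin{proof}
Suppose that $\bar r_{kl}=\bar b\otimes\bar c\neq0$, and choose $\eta\neq0$ vanishing on $1$ and $c$. Then $\sigma_l(\eta)=0$ and $M_l(\eta)=\eta(c^2)\,\bar b\otimes\bar b$. The latter has rank one by Lemma \ref{lem:alg}, contrary to Lemma \ref{lem:line}. So each rank is zero or two.

Suppose that $\bar r_{kl}$ and $\bar r_{lm}$ have rank two while $\bar r_{km}=0$. Apply to \eqref{eq:three} arbitrary linear forms $\eta_k$ and $\eta_m$ vanishing on $1$. Since $r_{km}\in\bA_k\otimes1+1\otimes\bA_m$, only the first commutator survives, and $[\eta_k(r_{kl}),\eta_m(r_{lm})]=0$. The two entries range over all of $\oA_l$, so $\bA_l$ is commutative, a contradiction.

Hence ``$k=l$ or $\bar r_{kl}\neq0$'' is an equivalence relation. By conjugation, it is congruence modulo some divisor $d'$ of $d$. If $d'>1$, then $T_\theta=0$ for $\theta\in\FF_{2^{d'}}\setminus\FF_2$, contrary to Lemma \ref{lem:rank}.
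\end{proof}

\begin{theorem}\label{thm:nonshears}
For even $q\geq8$, the plane $\pi_j$ has no translation hyperoval of non-shears type.
\end{theorem}

\begin{proof}
The commutator of $\bA_k$ is a nonzero alternating map on the two-dimensional space $\oA_k$. Thus $[b,c]=\omega(\bar b,\bar c)e$ for a nonzero alternating form $\omega$ and some $e\neq0$. We consider separately whether or not $e$ is a scalar, a distinction that also appears in Kaplansky's work \cite{Kaplansky}. All choices are made in block $0$ and carried to the other blocks by conjugation.

\medskip
{\it Case 1: $e\notin\Fq1$.} Choose a basis $1,e,g$ with $[e,g]=e$. By Lemma \ref{lem:alg}, $e^2\notin\langle1,e\rangle$. So, by adding a multiple of $e$ to $g$ and then scaling $e$, we can arrange that
\[
g^2\equiv0,\qquad e^2\equiv g\pmod{\langle1,e\rangle}.
\]
Write
\[
\bar r_{kl}=s_{kl}\,g_k\otimes g_l+t_{kl}\,e_k\otimes e_l+w_{kl}\,e_k\otimes g_l+w_{lk}\,g_k\otimes e_l,
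\]
where $s_{kl}=s_{lk}$ and $t_{kl}=t_{lk}$. The coefficients of $g_k\otimes1\otimes g_m$, $g_k\otimes e_l\otimes g_m$ and $g_k\otimes e_l\otimes e_m$ in \eqref{eq:three} give, respectively,
\begin{align}
s_{km}&=t_{km}^2,\label{eq:A1}\\
s_{kl}w_{lm}&=s_{lm}w_{lk},\label{eq:A2}\\
(s_{kl}+s_{km})t_{lm}&=w_{lk}w_{ml}+w_{mk}w_{lm}.\label{eq:A3}
\end{align}
For \eqref{eq:A1}, note that the $g$-coordinate of a product does not depend on the order of the factors, so the cross terms in $\Psi$ cancel.

Suppose that some $s_{kl}$ vanishes. Then $w_{lk}\neq0$ by Lemma \ref{lem:inv}, so $s_{lm}=0$ for every $m$ by \eqref{eq:A2}. It follows that all the $s_{kl}$ and $t_{kl}$ vanish and all the $w_{kl}$ are nonzero. By \eqref{eq:A3}, any two of the ratios $w_{lk}/w_{lm}$, $w_{ml}/w_{mk}$, $w_{km}/w_{kl}$ have product $1$. Hence each ratio is $1$, and $w_{kl}=w_k$ is independent of $l$.

Suppose instead that no $s_{kl}$ vanishes. By \eqref{eq:A2}, $w_{kl}=w_ks_{kl}$ with $w_k$ independent of $l$. Then \eqref{eq:A3} becomes
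\[
(s_{kl}+s_{km})(t_{lm}+w_lw_ms_{lm})=0.
\]
The second factor is $\det(\bar r_{lm})/s_{lm}\neq0$, so all the $s_{kl}$ are equal. By conjugation their common value is $1$, and $t_{kl}=1$ by \eqref{eq:A1}.

In both situations there are $s\in\FF_2$ and $w\in\Fq$ such that
\[
\bar r_{kl}=s(g_k\otimes g_l+e_k\otimes e_l)+w^{2^k}e_k\otimes g_l+w^{2^l}g_k\otimes e_l\qquad(k\neq l).
\]
For $\xi\in\Fq$, put $\mathbf e(\xi)=(\xi^{2^k}e_k)_k$ and $\mathbf g(\xi)=(\xi^{2^k}g_k)_k$. The column space of $T_\theta$ lies in the span of
\[
\mathbf g(1),\ \mathbf g(\theta),\ \mathbf e(1),\ \mathbf e(\theta),\ \mathbf e(w),\ \mathbf e(\theta w).
\]
Take $\theta=w$ if $w\notin\FF_2$, and any $\theta\notin\FF_2$ otherwise. The span then has dimension at most five. The rank of $T_\theta$ is even, so it is at most $4<d+2$. This contradicts Lemma \ref{lem:rank}.

\medskip
{\it Case 2: $e\in\Fq1$.} Take $e=1$. Squaring induces a semilinear map $\Phi_k$ on $\oA_k$, which is bijective by Lemma \ref{lem:alg}. There is thus $\kappa_k\neq0$ with $\omega(\Phi_kb,\Phi_kc)=\kappa_k\,\omega(b,c)^2$. View $\bar r_{kl}=\sum\bar b_i\otimes\bar c_i$ as the map
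\[
X_{kl}:\oA_l\to\oA_k,\qquad c\mapsto\sum\omega(\bar c_i,c)\bar b_i.
\]
Then $X_{lk}$ is the adjoint of $X_{kl}$, and $X_{kl}X_{lk}$ is a scalar $\delta_{kl}=\delta_{lk}\neq0$, the determinant of $X_{kl}$ with respect to the forms $\omega$. Let $X'_{kl}$ be the map corresponding to $\sum\Phi_k\bar b_i\otimes\Phi_l\bar c_i$. It satisfies $X'_{kl}\Phi_l=\kappa_l\Phi_kX_{kl}$, so it is invertible. Projecting \eqref{eq:three} to $\oA_k\otimes\oA_l\otimes\bA_m$ gives
\[
X'_{kl}=X_{kl}+X_{km}X_{ml}.
\]

Put $H=X_{01}X_{12}X_{20}$ and $\tau=\tr H$. The adjoint of $H$ is $H^*=X_{02}X_{21}X_{10}=H+\tau$, and $\det H=\delta_{01}\delta_{12}\delta_{02}$. We have
\[
X_{01}X'_{10}=\delta_{01}+H,\qquad X_{02}X'_{20}=\delta_{02}+H^*.
\]
The first of these maps is invertible, and taking its determinant gives
\begin{equation}\label{eq:B1}
\tau+\delta_{01}+\delta_{02}\delta_{12}\neq0.
\end{equation}

Now apply Lemma \ref{lem:line} with $k=0$. Given $b\in\oA_0$ and $l\in\{1,2\}$, the form $\eta_l=\omega(\cdot,X_{0l}^{-1}b)$ has $\sigma_l(\eta_l)=b$. So $b\mapsto M_1(\eta_1)+M_2(\eta_2)$ is a linear map from $\oA_0$ to the one-dimensional space $\cN_0$, and it vanishes at some $b\neq0$. For $\xi\in\oA_0$, applying $\omega(\cdot,\xi)$ to both factors of $M_l(\eta_l)$ yields
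\[
\eta_l(\Phi_lX_{l0}\xi)=\kappa_0^{-1}\delta_{0l}^{-1}\,\omega(X_{0l}X'_{l0}\Phi_0\xi,\,b).
\]
Adding these for $l=1,2$ shows that $b$ is orthogonal to the image of $H/\delta_{01}+H^*/\delta_{02}$. Therefore
\[
0=\det(\delta_{02}H+\delta_{01}H^*)=\delta_{01}\delta_{02}\big((\delta_{01}+\delta_{02})^2\delta_{12}+\tau^2\big).
\]
The trace $\tau$ is symmetric in the three blocks, so the same argument in blocks $1$ and $2$ gives
\begin{equation}\label{eq:B2}
\tau^2=(\delta_{01}+\delta_{02})^2\delta_{12}=(\delta_{01}+\delta_{12})^2\delta_{02}=(\delta_{02}+\delta_{12})^2\delta_{01}.
\end{equation}

Write $\delta=\delta_{01}$ and $\delta'=\delta_{02}$. By conjugation, $\delta_{12}=\delta^2$. If two of $\delta,\delta^2,\delta'$ coincide, then \eqref{eq:B2} gives $\tau=0$ and forces all three to be equal. They then equal $1$, contradicting \eqref{eq:B1}. So they are distinct. Comparing the first product in \eqref{eq:B2} with the second and with the third gives
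\[
(\delta'+1)(\delta'+\delta^2)=0,\qquad(\delta+1)(\delta'^2+\delta^3)=0.
\]
Hence $\delta'=1$ and $\delta^2+\delta+1=0$, and then $\tau=1$. This again contradicts \eqref{eq:B1}.
\end{proof}

\section{Conclusion and Remarks}\label{sec:end}

We can now state our result in full.

\begin{theorem}\label{thm:main}
Let $q$ be even, and let $\pi$ be the plane of a semifield of order $q^3$ whose centre contains $\Fq$. Then $\pi$ contains a translation hyperoval if and only if $\pi$ is Desarguesian. In particular, for every $n\geq6$ divisible by three, there is a semifield plane of order $2^n$ without translation hyperovals.
\end{theorem}

\begin{proof}
In the Desarguesian plane, a conic together with its nucleus is a translation hyperoval. If $\pi$ is not Desarguesian, then $\pi\cong\pi_j$ for some $j$ by Proposition \ref{prop:men}. A suitable $j$ exists precisely when $q\geq4$. For $q\geq8$ the result follows from Proposition \ref{prop:scat} and Theorems \ref{thm:shears} and \ref{thm:nonshears}.

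For $q=4$, note that scaling $x$ shows that $\pi_j$ depends only on the norm of $j$, and that squaring exchanges the two possible norms. So there is just one such plane, and it has no translation hyperoval by the main theorem of \cite{AS}.
\end{proof}

\begin{remark}
For every $n\ge6$ divisible by three, we obtain an $n$-spread of $V(2n,2)$ with no scattered subspace of dimension $n$. By \cite[Theorem 1]{AS}, the spread set $\{R_y:y\in\FF\}$ and its set of inverses (with zero adjoined) are then MRD codes in $M_n(\FF_2)$ with minimum distance $n$ and covering radius at most $n-2$.
\end{remark}

\begin{remark}
The case $q=4$ of Theorem \ref{thm:main} still rests on the computation in \cite{AS}. Our argument needs three distinct blocks, and so does not reprove it.
\end{remark}

\begin{remark}
We have not decided whether every non-Desarguesian twisted field plane of even order lacks translation hyperovals, nor whether Conjecture \ref{con} fails for every order $2^n$ with $n\geq6$. Dimension three is essential to our proof. For example, in higher dimension the analogue of Lemma \ref{lem:trace} fails for suitable monomial matrices, so that more coefficients of $\Delta$ would have to be used.
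\end{remark}

\end{document}
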